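\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title[Iterated Lift-Dual Operations]{Modular Nahm Sums of Every Rank from Iterated Lift-Dual Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wang lifted Zagier's rank two Nahm sums to rank three and proved, example by example, that the duals of the lifts are modular. We give a formula for the dual of the lift of an arbitrary Nahm sum. It implies that every Nahm sum obtained from Zagier's rank one and rank two examples by any number of lifts, duals and direct sums is modular. We also show that the main identities of Cao and Wang are the case $\mathfrak{sl}_2$, level three, of a character formula for all simple Lie algebras, and we extend them to explicit identities in every rank $k\geq 3$. Finally, we give a modular Nahm sum of rank three whose dual is modular and whose lift-dual is not.
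\end{abstract}

\maketitle

\section{Introduction}

By a \emph{triple} of rank $r$ we mean $T=(A,B,C)$, where $A\in\Q^{r\times r}$ is symmetric and positive definite, $B\in\Q^r$ and $C\in\Q$. Nahm's problem asks for which triples the Nahm sum
\begin{align}\label{eq-Nahm}
f_T(q):=\sum_{n\in\N^r}\frac{q^{Q_T(n)}}{(q)_n},\qquad Q_T(n):=\frac12n^\tr An+n^\tr B+C,
\end{align}
is modular. Such triples are called modular. Throughout, $q^x=e^{2\pi ix\tau}$ with $\mathrm{Im}\,\tau>0$, $\N=\{0,1,2,\dots\}$, $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, $(a,b;q)_n=(a;q)_n(b;q)_n$ and so on, $(q)_n=(q;q)_n$, and $\eta=q^{1/24}(q)_\infty$. We put $1/(q)_n=0$ for $n<0$, and $(q)_n=(q)_{n_1}\cdots(q)_{n_r}$ for a vector $n$.

Zagier \cite{Zagier} determined the seven modular triples of rank one and proposed eleven sets of rank two in \cite[Table 2]{Zagier}. We call the latter Examples 1--11, as in \cite{CW1}. All of them are modular \cite{Zagier,VZ,CF,Wang-rank2,CRW}. For recent classification results in ranks two and three, which we shall not use, see \cite{HB2,HB3}.

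Two operations lead from one triple to another. The first is Zagier's duality
\begin{align*}
\cD(A,B,C):=\Big(A^{-1},\,A^{-1}B,\,\frac12B^\tr A^{-1}B-\frac r{24}-C\Big).
\end{align*}
This involution permutes his examples of rank at most two, but it does not always preserve modularity \cite{Wang-dual,CW1}. The second is the lift $\cL_{ij}$ at two distinct indices, which adds a variable $l$:
\begin{align*}
Q_{\cL_{ij}T}(n,l):=Q_T\big(n+l(e_i+e_j)\big)+n_in_j.
\end{align*}
It leaves the Nahm sum unchanged. This is due to Zwegers (see \cite{Lee,CRW}), and the same operation is known as linking for symmetric quivers \cite{EKL}. A lift is admitted only when its matrix is positive definite.

Cao and Wang \cite{CW1} introduced the \emph{lift-dual operation} $\cD\cL_{ij}$ and proved that it takes Examples 1, 9 and 11 to new modular triples. Each example was given its own proof, and they remarked that the appearance of Example 10 in the proof for Example 11 came as a surprise. The operation has since been applied to individual triples of rank three \cite{CW2,CW3}; see also \cite{HLi,SW}. The purpose of this paper is to treat all ranks and all iterations at once.

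For $\mu\in(\Q/\Z)^r$, let $f_T^\mu$ be the part of \eqref{eq-Nahm} in which
\begin{align*}
\nabla Q_T(n)=An+B\equiv\mu\pmod{\Z^r}.
\end{align*}
These are partial Nahm sums in the sense of Wang and Zeng \cite{WZ}, and only finitely many are nonzero. If $\Pi$ consists of $p$ disjoint pairs $(i,j)$, we write $\cL_\Pi$ for the composite of the lifts at these pairs.

\begin{theorem}\label{thm-formula}
Let $T=(A,B,C)$ be any triple. Let $V$ be the $r\times p$ matrix with columns $e_i-e_j$, $(i,j)\in\Pi$, and put $\Delta=2I_p-V^\tr A^{-1}V$. The matrix of $\cL_\Pi T$ is positive definite if and only if $\Delta$ is, and in that case
\begin{align}\label{eq-formula}
f_{\cD\cL_\Pi T}=\frac1{\eta^p}\sum_\mu f_{\cD T}^\mu\sum_{w\in V^\tr\mu+\Z^p}q^{\frac12w^\tr\Delta^{-1}w}.
\end{align}
\end{theorem}

Example 10 is the dual of Example 11, which explains its role in \cite{CW1}. For Example 11, formula \eqref{eq-formula} occurs as an intermediate step in \cite[Section 5]{CW1}.

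We call $T$ \emph{strongly modular} if every $f_T^\mu$ is modular, and \emph{evenly modular} if every $f_T^\mu+f_T^{-\mu}$ is modular. Either property implies that $T$ is modular. A \emph{descendant} of $T$ is a triple obtained from $T$ by finitely many lifts and duals, in any order.

\begin{theorem}\label{thm-closure}
If $T$ and $\cD T$ are both strongly modular, or both evenly modular, then so is every descendant of $T$.
\end{theorem}

Define direct sums by $Q_{T_1\oplus T_2}(n,m)=Q_{T_1}(n)+Q_{T_2}(m)$. Our main application is the following.

\begin{theorem}\label{thm-Zagier}
Let $\cZ$ be the smallest class of triples that contains the seven modular triples of rank one and those of \cite[Table 2]{Zagier}, and is closed under lifts, duals and direct sums. Every member of $\cZ$ is modular. So is every descendant of the three further triples that Vlasenko and Zwegers \cite{VZ} found for the matrix of Example 1.
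\end{theorem}

The modularity statements in \cite[Theorems 1.1, 3.1 and 4.1]{CW1} are the case of one lift followed by one dual. One would like to drop the partial sums from Theorem \ref{thm-closure} and assume only that $T$ and $\cD T$ are modular. This is impossible from rank three on.

\begin{theorem}\label{thm-counter}
For every $r\geq3$ there are a triple $T$ of rank $r$ and a positive definite lift $\cL_{ij}T$ such that $T$ and $\cD T$ are modular, but $q^cf_{\cD\cL_{ij}T}$ is not modular for any $c\in\Q$.
\end{theorem}

Theorem \ref{thm-formula} also leads to explicit identities. The next one extends the main theorem of \cite{CW1} to every rank.

\begin{theorem}\label{thm-identity}
Let $a,b,c\geq1$, $k=a+b+c$ and $0\leq s\leq a$. For $x=(x_1,\dots,x_a)$ put $[x]=(q)_{x_1-x_2}\cdots(q)_{x_{a-1}-x_a}$, and likewise for $y=(y_1,\dots,y_b)$ and $z=(z_1,\dots,z_c)$. Then
\begin{align}\label{eq-identity}
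&\sum_{(x,y,z)\in\Z^k\cup(\Z+\frac12)^k}
\frac{q^{|x|^2+|y|^2+|z|^2-x_1-\cdots-x_s}}{[x]\,[y]\,[z]\,(q)_{x_a+y_b}(q)_{y_b+z_c}(q)_{z_c+x_a}}\nonumber\\
&\qquad=\frac1{(q)_\infty^3}\sum_{j\in\Z}(-1)^j\big((k+2)j+s+1\big)q^{j((k+2)j+2s+2)/4}.
\end{align}
With the $k$ subscripts in the denominator as summation variables, the left side is a Nahm sum of rank $k$. It becomes modular when multiplied by $q^C$, where $C=\frac{(s+1)^2}{4(k+2)}-\frac18$.
\end{theorem}

For $a=b=c=1$, $s\in\{0,1\}$ and $q$ replaced by $q^4$, the left side gives the two sums in \cite[Theorem 1.1]{CW1}. Up to the factor $q^C$, the right side is a sum of two characters of $\widehat{\mathfrak{sl}}_2$ of level $k$. Theorem \ref{thm-Lie} gives a corresponding formula for every simple Lie algebra and every level $k\geq4$.

Section \ref{sec-pre} contains the $q$-series identities that we need. Theorems \ref{thm-formula} and \ref{thm-closure} are proved in Section \ref{sec-general}, and Theorem \ref{thm-Zagier} in Section \ref{sec-Zagier}. Section \ref{sec-11} treats Theorem \ref{thm-identity} and its analogue for other Lie algebras. The counterexample is in Section \ref{sec-counter}.

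\section{Preliminaries}\label{sec-pre}

A holomorphic function of $\tau$ is called modular if it is invariant under a finite index subgroup of $\mathrm{SL}_2(\Z)$ and meromorphic at the cusps. Such functions form a ring, stable under $\tau\mapsto u\tau+v$ for rational $u>0$ and $v$. We use two standard facts.
\begin{enumerate}
\item[(M1)] The terms of a modular $q$-series whose exponents lie in one class modulo $1$ form a modular series.
\item[(M2)] If $S\in\Q^{p\times p}$ is positive definite and $W\subset\Q^p$ is a coset of a finite index subgroup of $\Z^p$, then $\eta^{-p}\sum_{w\in W}q^{\frac12w^\tr Sw}$ is modular.
\end{enumerate}

We recall Euler's identities, the finite $q$-binomial theorem and a form of the $q$-Chu--Vandermonde sum \cite{GR}:
\begin{gather}
\sum_{j\geq0}\frac{z^j}{(q)_j}=\frac1{(z;q)_\infty}\quad(|z|<1),\qquad
\sum_{j\geq0}\frac{(-z)^jq^{\binom j2}}{(q)_j}=(z;q)_\infty,\label{Euler}\\
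\sum_{j\geq0}\frac{(-z)^jq^{\binom j2}}{(q)_j(q)_{n-j}}=\frac{(z;q)_n}{(q)_n},\label{qbinom}\\
\sum_{l\geq0}\frac{q^{(m-l)(n-l)}}{(q)_l(q)_{m-l}(q)_{n-l}}=\frac1{(q)_m(q)_n}.\label{pentagon}
\end{gather}
We also need the quintuple product identity, written with a Legendre symbol:
\begin{align}\label{quintuple}
\sum_{t\in\Z}\Big(\frac t3\Big)q^{t^2/6}z^t=q^{1/6}(z-z^{-1})\frac{(q,qz^2,qz^{-2};q)_\infty}{(-q^{1/2}z,-q^{1/2}z^{-1};q)_\infty}.
\end{align}

The next two lemmas are limiting forms of classical transformations, and we include their short proofs. The first does for the dual of a lift what \eqref{pentagon} does for the lift. Its case $N=0$ is the Durfee rectangle identity, which Zagier \cite{Zagier} used to extract theta series from Nahm sums.

\begin{lemma}\label{lem-key}
For $N\in\N$ and $d\in\Z$ we have
\begin{align}\label{eq-key}
\frac1{(q)_N}\sum_{i-j=d}\frac{q^{(i+j-N)^2/4}}{(q)_i(q)_j}=\frac1{(q)_\infty}\sum_{u+v=N}\frac{q^{(d-u+v)^2/4}}{(q)_u(q)_v}.
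\end{align}
\end{lemma}

\begin{proof}
Put $e=d-N$. The exponents on the two sides are $e^2/4+j(j+e)$ and $e^2/4+v(v+e)$. Expand $(q)_\infty/(q)_{j+d}=(q^{j+d+1};q)_\infty$ by \eqref{Euler}, with summation index $l$, and put $v=j+l$. By \eqref{qbinom},
\begin{align*}
(q)_\infty\sum_{j\geq0}\frac{q^{j(j+e)}}{(q)_j(q)_{j+d}}
&=\sum_{v\geq0}q^{v(v+e)}\sum_{l=0}^v\frac{(-1)^lq^{\binom l2+(N+1-v)l}}{(q)_l(q)_{v-l}}\\
&=\sum_{v\geq0}q^{v(v+e)}\frac{(q^{N+1-v};q)_v}{(q)_v}.
\end{align*}
It remains to use $(q^{N+1-v};q)_v=(q)_N/(q)_{N-v}$.
\end{proof}

\begin{lemma}\label{lem-sym}
Let $x,y,z$ be all in $\Z$ or all in $\Z+\frac12$. Then
\begin{align}\label{eq-sym}
\frac1{(q)_{x+y}}\sum_{w\in x+\Z}\frac{q^{w^2}}{(q)_{x+w}(q)_{y+w}(q)_{z-w}}
\end{align}
is symmetric in $y$ and $z$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\frac1{(q)_{x+w}(q)_{z-w}}=\frac1{(q)_{x+z}}\sum_{j\geq0}\frac{(-1)^jq^{\binom{j+1}2+(x+w)j}}{(q)_j(q)_{z-w-j}}.
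\end{align*}
Indeed, both sides vanish if $x+z<0$ or $z-w<0$, and otherwise this is \eqref{qbinom} for $(q^{x+w+1};q)_{z-w}$. Hence \eqref{eq-sym} equals
\begin{align*}
\frac1{(q)_{x+y}(q)_{x+z}}\sum_{j,w}\frac{(-1)^jq^{\binom{j+1}2+xj+w(w+j)}}{(q)_j(q)_{y+w}(q)_{z-w-j}}.
\end{align*}
The substitution $w\mapsto-w-j$ interchanges $y$ and $z$.
\end{proof}

Finally we recall some facts on $\widehat{\mathfrak{sl}}_2$ at level $k\geq2$ from \cite[Chapters 12 and 13]{Kac}. For $0\leq s\leq k$, the normalized character of the module of highest weight $(k-s)\Lambda_0+s\Lambda_1$ is
\begin{align}\label{eq-WK}
\chi_s=\frac1{\eta^3}\sum_{j\equiv s+1\ (\mathrm{mod}\ 2k+4)}j\,q^{j^2/(4k+8)}=\sum_{j\equiv s\ (\mathrm{mod}\ 2)}c^s_j\,q^{j^2/(4k)}.
\end{align}
The string functions satisfy $c^{k-s}_{j+k}=c^s_j$, and $\chi_s$ and $\eta c^s_j$ are modular. Let $G=(\min(i,h)-ih/k)_{1\leq i,h<k}$ be the inverse Cartan matrix of type $A_{k-1}$, and put $e_0=0$. For $0\leq s<k$, the formula of Lepowsky and Primc \cite{LP} reads
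\begin{align}\label{eq-LP}
\eta c^s_j=\sum_{\substack{n\in\N^{k-1}\\ 2\sum_iin_i\equiv j+s\ (\mathrm{mod}\ 2k)}}\frac{q^{n^\tr Gn-n^\tr Ge_s+\gamma_s}}{(q)_n},
\end{align}
where $\gamma_s=\frac{s(k-s)}{2k(k+2)}-\frac{k-1}{12(k+2)}$.

\section{Dual to the lift of an arbitrary triple}\label{sec-general}

Completing the square shows that, for every triple of rank $r$,
\begin{align}\label{eq-Legendre}
Q_{\cD T}(y)=-\min_{n\in\R^r}\big(Q_T(n)+y\cdot n\big)-\frac r{24},
\end{align}
and that the minimum is attained at $n=-\nabla Q_{\cD T}(y)$.

Order the coordinates as $n=(n',n'',\bar n)$, with $n',n''\in\R^p$ and $V^\tr n=n'-n''$. Write $Q,P,\widetilde Q,\widetilde P$ for the polynomials of $T$, $\cD T$, $\cL_\Pi T$, $\cD\cL_\Pi T$, respectively. Then
\begin{align}\label{eq-lift}
\widetilde Q(n,l)=Q(N)+n'\cdot n'',\qquad N=(n'+l,n''+l,\bar n),\quad l\in\R^p.
\end{align}

\begin{lemma}\label{lem-quadratic}
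The matrix of $\cL_\Pi T$ is positive definite if and only if $\Delta$ is. Suppose that this holds. For $y\in\R^r$ and $s',s''\in\R^p$ put
\begin{align*}
m=(y'+s',\,y''+s'',\,\bar y,\,y'+y''),\qquad w=s'-s''+V^\tr\nabla P(y).
\end{align*}
Then
\begin{align}\label{eq-quadratic}
\widetilde P(m)=P(y)+s'\cdot s''+\frac12w^\tr\Delta^{-1}w-\frac p{24}.
\end{align}
\end{lemma}

\begin{proof}
Change variables from $(n,l)$ to $u=N+\nabla P(y)$ and $v=\frac12(n'+n''+s'+s'')$. This is an affine bijection, and
\begin{align*}
\widetilde Q(n,l)+m\cdot(n,l)&=Q(N)+y\cdot N+(n'+s'')\cdot(n''+s')-s'\cdot s''\\
&=\frac12u^\tr Au-\frac14|V^\tr u-w|^2+|v|^2-P(y)-\frac r{24}-s'\cdot s''.
\end{align*}
So the lift is positive definite exactly when $A-\frac12VV^\tr$ is. This matrix and $\Delta$ are the two Schur complements in $\sm{A&V\\V^\tr&2I}$, which proves the first assertion.

Put $t=\Delta^{-1}w$. At $u=-A^{-1}Vt$ we have $V^\tr u-w=-2t$, so the gradient in $u$ vanishes. The minimum of the first three terms is therefore $\frac12t^\tr(2I-\Delta)t-|t|^2=-\frac12w^\tr\Delta^{-1}w$. Now apply \eqref{eq-Legendre} in rank $r+p$.
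\end{proof}

For $\mu\in(\Q/\Z)^r$ and $w\in\Q^p$, put $t=\Delta^{-1}w$ and $\xi=\mu+A^{-1}Vt$, and define
\begin{align*}
\Phi(\mu,w):=(t,\,-t,\,\bar\xi,\,\xi'-t)\in(\Q/\Z)^{r+p}.
\end{align*}
This map is additive. Write $\nabla\widetilde P(m)=(\nu',\nu'',\bar\nu,\nu^0)$. Differentiating \eqref{eq-quadratic} with respect to $s'$, $s''$ and $y$ gives
\begin{align*}
\nu'=s''+t,\qquad\nu''=s'-t,\qquad(\nu'+\nu^0,\nu''+\nu^0,\bar\nu)=\nabla P(y)+A^{-1}Vt.
\end{align*}
Thus, when $y,s',s''$ are integral,
\begin{align}\label{eq-class}
\nabla\widetilde P(m)\equiv\Phi(\nabla P(y),w)\pmod{\Z^{r+p}}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
We prove the finer statement that, for every $\nu\in(\Q/\Z)^{r+p}$,
\begin{align}\label{eq-refined}
f^\nu_{\cD\cL_\Pi T}=\frac1{\eta^p}\sum_\mu f^\mu_{\cD T}\,\theta_{\mu,\nu},\qquad
\theta_{\mu,\nu}:=\sum_{\substack{w\in V^\tr\mu+\Z^p\\ \Phi(\mu,w)=\nu}}q^{\frac12w^\tr\Delta^{-1}w}.
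\end{align}
Summing over $\nu$ gives \eqref{eq-formula}.

Fix $\bar m\in\N^{r-2p}$, $m^0\in\N^p$ and $d\in\Z^p$. Let $X$ be the set of $m=(m',m'',\bar m,m^0)\in\N^{r+p}$ with $m'-m''=d$. Let $Y$ be the set of $y\in\N^r$ with $\bar y=\bar m$ and $y'+y''=m^0$. Both sets are nonempty. For $m\in X$ and $y\in Y$, apply Lemma \ref{lem-quadratic} with $s'=m'-y'$ and $s''=m''-y''$. Then
\begin{align*}
w=d-y'+y''+V^\tr\nabla P(y).
\end{align*}
Since $4s'\cdot s''=|s'+s''|^2-|s'-s''|^2$, identity \eqref{eq-quadratic} becomes
\begin{align*}
&\widetilde P(m)-\frac14|m'+m''-m^0|^2\\
&\qquad=P(y)+\frac12w^\tr\Delta^{-1}w-\frac p{24}-\frac14|d-y'+y''|^2.
\end{align*}
The left side is independent of $y\in Y$, and the right side is independent of $m\in X$. Both therefore equal a constant $R$. For the same reason, both sides of \eqref{eq-class} equal a constant class $\nu$.

Take the product of \eqref{eq-key} over the $p$ coordinates of $(m^0,d)$, and multiply it by $q^R/(q)_{\bar m}$. We get
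\begin{align*}
\sum_{m\in X}\frac{q^{\widetilde P(m)}}{(q)_m}=\frac1{\eta^p}\sum_{y\in Y}\frac{q^{P(y)+\frac12w^\tr\Delta^{-1}w}}{(q)_y}.
\end{align*}
Now sum over all $(\bar m,m^0,d)$ with a given class $\nu$. All the series converge absolutely. For fixed $y$, the map $d\mapsto w$ is a bijection from $\Z^p$ to $V^\tr\nabla P(y)+\Z^p$, so the result is \eqref{eq-refined}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closure}]
The hypothesis is symmetric in $T$ and $\cD T$. By induction, it suffices to show that it passes to $\cL_\Pi T$ and $\cD\cL_\Pi T$.

For integral $(n,l)$, \eqref{eq-lift} gives $\nabla\widetilde Q(n,l)\equiv(\mu,\mu'+\mu'')$, where $\mu=\nabla Q(N)$. Summing over $l$ with $N$ fixed, we find from \eqref{pentagon} that
\begin{align*}
f_{\cL_\Pi T}^{(\mu,\mu'+\mu'')}=f_T^\mu.
\end{align*}
All other partial sums of $\cL_\Pi T$ vanish. So $\cL_\Pi T$ inherits either property from $T$.

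The range of summation in $\theta_{\mu,\nu}$ is empty or a coset of a finite index subgroup of $\Z^p$. Hence $\theta_{\mu,\nu}/\eta^p$ is modular by (M2), and \eqref{eq-refined} shows that $\cD\cL_\Pi T$ inherits strong modularity from $\cD T$. Moreover $\theta_{-\mu,-\nu}=\theta_{\mu,\nu}$, because $\Phi$ is additive. Therefore
\begin{align*}
f^\nu_{\cD\cL_\Pi T}+f^{-\nu}_{\cD\cL_\Pi T}=\frac1{\eta^p}\sum_\mu\big(f^\mu_{\cD T}+f^{-\mu}_{\cD T}\big)\theta_{\mu,\nu},
\end{align*}
and even modularity is inherited too.
\end{proof}

\section{Duals to the iterated lifts of Zagier's examples}\label{sec-Zagier}

Example 1 has $A=\sm{a&1-a\\1-a&a}$ with rational $a>\frac12$. Its vectors and scalars are
\begin{equation}\label{eq-ex1}
\begin{aligned}
B_1&=(b,-b),&C_1&=\tfrac{b^2}{2a}-\tfrac1{24}\quad(b\in\Q),\\
B_2&=(-\tfrac12,-\tfrac12),&C_2&=\tfrac1{8a}-\tfrac1{24},\\
B_3&=(1-\tfrac a2,\tfrac a2),\quad B_4=(\tfrac a2,1-\tfrac a2),\quad&C_3&=C_4=\tfrac a8-\tfrac1{24}.
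\end{aligned}
\end{equation}
The last three are those of \cite{VZ}. Duality replaces $(a,b)$ by $(a,b)/(2a-1)$ and interchanges the third and fourth triples. Examples 2, 3, 4 and 6 have integral matrices. The remaining examples are listed in Table \ref{tab}.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{ccl}\hline
Example&$A$&$B^\tr=(b_1,b_2)$\\ \hline
5&$\sm{1/3&-1/3\\-1/3&4/3}$&$(-\frac16,\frac23),\ (\frac12,0)$\\
7&$\sm{1/2&-1/2\\-1/2&1}$&$(0,0),\ (\frac12,-\frac12),\ (\frac12,0)$\\
8&$\sm{3/2&1\\1&2}$&$(-\frac12,0),\ (0,0),\ (\frac12,1)$\\
9&$\sm{1&-1/2\\-1/2&3/4}$&$(-\frac12,\frac14),\ (0,0),\ (0,\frac12)$\\
10&$\sm{4/3&2/3\\2/3&4/3}$&$(-\frac23,-\frac13),\ (-\frac13,-\frac23),\ (0,0)$\\
11&$\sm{1&-1/2\\-1/2&1}$&$(-\frac12,0),\ (0,-\frac12),\ (0,0)$\\ \hline
\end{tabular}
\\[2mm]
\caption{Zagier's sporadic rank two examples with nonintegral matrices}\label{tab}
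\end{table}

\begin{lemma}\label{lem-ex1}
The first two triples in \eqref{eq-ex1} are strongly modular, and the last two are evenly modular.
\end{lemma}

\begin{proof}
Call the summation variables $i,j$, and put $d=i-j$. Since $\nabla Q_T\equiv B+ad(1,-1)$, each nonzero partial sum restricts $d$ to an arithmetic progression. The cases $N=0,1$ of \eqref{eq-key} are
\begin{align}\label{eq-Durfee}
\sum_{i-j=d}\frac{q^{ij}}{(q)_i(q)_j}=\frac1{(q)_\infty},\qquad
\sum_{i-j=d}\frac{q^{ij-(i+j)/2}}{(q)_i(q)_j}=\frac{q^{d/2}+q^{-d/2}}{(q)_\infty}.
\end{align}
So a given $d$ contributes $\eta^{-1}q^{\frac a2(d+\frac ba)^2}$ to the first Nahm sum and $\eta^{-1}\sum_\pm q^{\frac a2(d\pm\frac1{2a})^2}$ to the second. Now apply (M2).

For the third triple, $\nabla Q_T\equiv a(d-\frac12)(1,-1)$, and $d$ contributes
\begin{align*}
q^{\frac a2(d-\frac12)^2-\frac1{24}}g_d,\qquad g_d:=\sum_{i-j=d}\frac{q^{i(j+1)}}{(q)_i(q)_j}.
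\end{align*}
Putting $l=j+1$ and using \eqref{eq-Durfee}, we get
\begin{align*}
g_d=\sum_{i-l=d-1}\frac{q^{il}(1-q^l)}{(q)_i(q)_l}=\frac1{(q)_\infty}-g_{1-d}.
\end{align*}
The map $d\mapsto1-d$ takes the class $\mu$ to $-\mu$. Hence $f_T^\mu+f_T^{-\mu}$ is the sum of $\eta^{-1}q^{\frac a2(d-\frac12)^2}$ over the $d$ of class $\mu$, which is modular. The fourth triple follows by symmetry.
\end{proof}

\begin{lemma}\label{lem-sporadic}
The modular triples of rank one and those in Examples 2--11 are strongly modular.
\end{lemma}

\begin{proof}
In each case $f_T$ is known to be modular. If $A$ is integral, then $f_T$ is the only nonzero partial sum. In the other cases we mostly separate the partial sums by (M1), and show that those which cannot be separated are equal. For this we use a consequence of \eqref{Euler}:
\begin{align}\label{eq-vanish}
\sum_{n\geq0}\frac{(-1)^nq^{n^2/2+xn}}{(q)_n}=(q^{x+1/2};q)_\infty=0\qquad(x=-\tfrac12,-\tfrac32,\dots).
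\end{align}
We write $Q=Q_T$ and call the variables $i,j$.

(1) \emph{Rank one with $A=\frac12$, $B\in\{0,\frac12\}$, and Example 8.} The class of $\nabla Q$ is determined by the parity of $i$. Modulo $\frac12$, the value of $Q-C$ is $0$ for even $i$ and $\frac14$ for odd $i$. So (M1) applies.

(2) \emph{Example 5.} Put $t=i-j-3b_2\in\Z$. Then $\nabla Q\equiv(\frac t3+\frac12,-\frac t3)$, and $Q=\frac{t^2}6+\frac i2+\frac{j^2}2$ up to a constant. Thus (M1) separates $t\equiv0$ from $t\equiv\pm1\pmod3$. By \eqref{Euler} and \eqref{quintuple}, the difference of the last two partial sums is a power of $q$ times the constant term, on $|z|=1$, of
\begin{align*}
&z^{-3b_2}\frac{(-q^{1/2}z^{-1};q)_\infty}{(q^{1/2}z;q)_\infty}\sum_{t\in\Z}\Big(\frac t3\Big)q^{t^2/6}z^{-t}\\
&\qquad=q^{1/6}z^{-3b_2}(z^{-1}-z)\frac{(q,qz^2,qz^{-2};q)_\infty}{(qz^2;q^2)_\infty}.
\end{align*}
Since $3b_2\in\{0,2\}$, this function is odd in $z$. The difference is therefore zero.

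(3) \emph{Example 7.} The classes correspond to $(i,j)$ modulo $2$, and $Q$ modulo $\frac12$ detects the parity of $i$. Fix this parity and put $x=b_2-\frac i2\leq0$. If $x$ is an integer, then $Q-\frac j2$ is constant modulo $1$, and (M1) separates the two parities of $j$. Otherwise the two parities contribute equally, by \eqref{eq-vanish}.

(4) \emph{Example 9.} Put $t=3j-2i+4b_2\in\Z$. Then $\nabla Q\equiv(\frac t2,\frac t4)$, and $Q-\frac38t^2$ is constant modulo $1$. This separates $t\equiv0$, $t\equiv2$ and $t\equiv\pm1\pmod4$. For odd $t$, \eqref{eq-vanish} applies to the sum over $i$, with $x=b_1-\frac j2$. Changing the parity of $i$ interchanges $t\equiv1$ and $t\equiv-1$, so these two partial sums are equal.

(5) \emph{Example 10.} The partial sums are the modular functions \eqref{eq-LP} with $k=3$.

(6) \emph{Example 11.} Put $u=j+2b_1$ and $v=i+2b_2$. Then $\nabla Q\equiv(\frac u2,\frac v2)$, and $Q-\frac12(u+v+uv)$ is constant modulo $1$. This separates the class $(0,0)$ from the other three. Applying \eqref{eq-vanish} to the sum over $i$ when $u$ is odd, and to the sum over $j$ when $v$ is odd, gives $f_T^{(1/2,0)}=f_T^{(1/2,1/2)}=f_T^{(0,1/2)}$.
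\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Zagier}]
Consider the class of triples $T$ for which $T$ and $\cD T$ are strongly modular. The generators of $\cZ$ are permuted by $\cD$, so they lie in this class by Lemmas \ref{lem-ex1} and \ref{lem-sporadic}. The class is closed under lifts and duals by Theorem \ref{thm-closure}. It is closed under direct sums, because $\cD$ commutes with $\oplus$ and $f_{T_1\oplus T_2}^{(\mu_1,\mu_2)}=f_{T_1}^{\mu_1}f_{T_2}^{\mu_2}$. Hence it contains $\cZ$. The last assertion follows from Lemma \ref{lem-ex1} and Theorem \ref{thm-closure}.
\end{proof}

Example 1 already has descendants of every rank. The case $r=3$ of the following identity is equivalent to the first identity of \cite[Theorem 3.1]{CW1}.

\begin{corollary}
Let $r\geq2$, and let $\sigma>0$ and $\nu$ be rational. With $n_0=0$ and $n_{r-1}=i+j$, we have
\begin{align*}
&\sum_{n_1,\dots,n_{r-2},i,j\geq0}\frac{q^{\frac14\sum_{h=1}^{r-1}(n_h-n_{h-1})^2+\frac\sigma2(i-j)^2+\nu(i-j)}}{(q)_{n_1}\cdots(q)_{n_{r-2}}(q)_i(q)_j}\\
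&\qquad=\frac1{(q)_\infty^{r-1}}\sum_{l\in\Z^{r-1}}q^{\frac14|l|^2+\frac\sigma2(l_1+\cdots+l_{r-1})^2+\nu(l_1+\cdots+l_{r-1})}.
\end{align*}
Up to the scalar $C$, the triple on the left is a descendant of a triple in Example 1.
\end{corollary}

\begin{proof}
For the identity, fix $i-j$ and apply \eqref{eq-key} successively with $N=n_{r-2},\dots,n_0$. For $r=2$ the triple is Example 1 with $a=\sigma+\frac12$ and $b=\nu$. In general, take the exponent on the left as $P$ in Lemma \ref{lem-quadratic}, with the pair $(i,j)$. Then $\Delta=2-4\sigma$. For $\sigma<\frac12$, \eqref{eq-quadratic} with $s'=s''$ shows that $\widetilde P$ is, up to a constant, the exponent of rank $r+1$ with parameters $(\sigma,\nu)/(1-2\sigma)$. Every admissible pair of parameters arises in this way.
\end{proof}

\begin{rem}
In \cite[Section 1]{CW3}, Cao and Wang leave open the modularity of three rank four triples, whose matrix has diagonal $(2,\frac45,\frac45,\frac{14}5)$. These triples lie in $\cZ$. Indeed, let $E_b$ be the first triple in \eqref{eq-ex1} with $a=\frac45$. They are the images under $\cL_{12}$ of $(2,0,-\frac1{60})\oplus E_0$, $(2,1,\frac{11}{60})\oplus E_{3/10}$ and $(2,1,\frac{11}{60})\oplus E_{1/5}$.
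\end{rem}

\section{Dual to the lift of higher rank analogues of Example 11}\label{sec-11}

\subsection{The algebra $\mathfrak{sl}_2$}
The matrix of Example 11 is half the Cartan matrix of type $A_2$. We now replace $A_2$ by $A_{k-1}$.

\begin{proof}[Proof of Theorem \ref{thm-identity}]
Let $m$ be the vector of the $k$ subscripts in the denominator of \eqref{eq-identity}. The linear map $(x,y,z)\mapsto m$ is a bijection from $\Z^k\cup(\Z+\frac12)^k$ to $\Z^k$, so the left side is a Nahm sum.

Suppose that $c\geq2$. The sum over $z_c$, together with the factor $1/(q)_{x_a+y_b}$, is \eqref{eq-sym} at $(x_a,y_b,z_{c-1})$. Apply Lemma \ref{lem-sym} and call the summation variable $y_{b+1}$. This shows that the left side is unchanged under $(a,b,c)\mapsto(a,b+1,c-1)$. We may therefore assume that $c=1$.

Let $T=\cD(2G,-Ge_s,\gamma_s)$, in the notation of \eqref{eq-LP}, and lift at $(a,a+1)$. For $v=e_a-e_{a+1}$, the number $v^\tr Ge_i$ equals $i/k$ if $i\leq a$ and $i/k-1$ if $i>a$. Hence
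\begin{align*}
\Delta=\frac2k,\qquad v^\tr\nabla P(n)\equiv\frac1k\Big(2\sum_iin_i-s\Big)\pmod1.
\end{align*}
Theorem \ref{thm-formula}, with $w=j/k$, gives
\begin{align}\label{eq-sl2}
f_{\cD\cL_{a,a+1}T}&=\frac1\eta\sum_{n\in\N^{k-1}}\frac{q^{P(n)}}{(q)_n}\sum_{j\equiv2\sum in_i-s\ (\mathrm{mod}\ k)}q^{j^2/(4k)}\nonumber\\
&=\sum_{j\equiv s\ (\mathrm{mod}\ 2)}c^s_j\big(q^{j^2/(4k)}+q^{(j+k)^2/(4k)}\big)=\chi_s+\chi_{k-s}.
\end{align}
By \eqref{eq-WK}, with $j$ replaced by $-j$ in $\chi_{k-s}$, this modular function is $q^C$ times the right side of \eqref{eq-identity}.

It remains to compute $\widetilde P$. With $N_0=N_k=0$, we have
\begin{align*}
Q(N)=\frac14\sum_{i=1}^k(N_i-N_{i-1})^2-\frac12N_s+\text{const}.
\end{align*}
In the lift, $N_a=n_a+l$, $N_{a+1}=n_{a+1}+l$, and $N_i=n_i$ for the other $i$. Thus $\widetilde Q=\frac14|\xi|^2-\frac12(\xi_1+\cdots+\xi_s)+\text{const}$, where
\begin{align*}
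\xi=(N_1-N_0,\dots,N_a-N_{a-1};\ N_{k-1}-N_k,\dots,N_{a+1}-N_{a+2};\ n_a+n_{a+1})
\end{align*}
is an invertible linear function of $(n,l)$. Moreover,
\begin{align*}
(x,y,z)\cdot\xi={}&\sum_{i<a}n_i(x_i-x_{i+1})+\sum_{i<b}n_{k-i}(y_i-y_{i+1})\\
&+n_a(z_1+x_a)+n_{a+1}(y_b+z_1)+l(x_a+y_b).
\end{align*}
This equals $m\cdot(n,l)$ when the entries of $m$ are suitably ordered. Minimizing over $\xi$ in \eqref{eq-Legendre}, we obtain
\begin{align*}
\widetilde P(m)=|x|^2+|y|^2+|z|^2-x_1-\cdots-x_s+\widetilde P(0).
\end{align*}
Finally, \eqref{eq-quadratic} gives $\widetilde P(0)=\gamma_s+\frac{s^2}{4k}-\frac1{24}=C$. So \eqref{eq-sl2} is also $q^C$ times the left side of \eqref{eq-identity}.
\end{proof}

\subsection{Arbitrary simple Lie algebras}
Let $\mathfrak g$ be a simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_p$ and dual Coxeter number $h^\vee$. Give the long roots squared length $2$, and put $t_i=2/(\alpha_i,\alpha_i)$. Let $\mathsf Q^\vee\subset\mathsf P^\vee$ be the coroot and coweight lattices. Let $J$ be the set of nodes of mark $1$ in the extended Dynkin diagram. The fundamental coweights $\omega_j$, $j\in J$, with $\omega_0=0$, represent $\mathsf P^\vee/\mathsf Q^\vee$.

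Fix a level $k\geq2$. Put $\mathsf c=k\dim\mathfrak g/(k+h^\vee)$, and let $\chi_\Lambda=\mathrm{tr}\,q^{L_0-\mathsf c/24}$ be the character of the integrable $\widehat{\mathfrak g}$-module $L(\Lambda)$. On the index set $H=\{(i,a):1\leq i\leq p,\ 1\leq a<t_ik\}$ define
\begin{align*}
K_{(i,a),(j,b)}=(\alpha_i,\alpha_j)\Big(\min(t_ja,t_ib)-\frac{ab}k\Big),\qquad\beta(n)=\sum_{(i,a)\in H}a\,n_{i,a}\,\alpha_i.
\end{align*}
Let $M(\lambda,d)$ be the dimension of the subspace of $L(k\Lambda_0)$ with $\mathfrak g$-weight $\lambda$ and $L_0=d$. We use the formula
\begin{align}\label{eq-KNS}
\sum_dM(\lambda,d)q^d=\frac{q^{|\lambda|^2/(2k)}}{(q)_\infty^p}\sum_{\substack{n\in\N^H\\ \beta(n)\in\lambda+k\mathsf Q^\vee}}\frac{q^{\frac12n^\tr Kn}}{(q)_n}.
\end{align}
It was conjectured by Kuniba, Nakanishi and Suzuki \cite{KNS}. It follows from the parafermionic bases constructed by Georgiev \cite{Georgiev} in type $A$ and by Butorac, Ko\v zi\'c and Primc \cite{BKP} in general. We also use the fact that the spectral flow of $L(k\Lambda_0)$ by $\omega_j$ is $L(k\Lambda_j)$ (see \cite{Li}), so that
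\begin{align}\label{eq-flow}
\chi_{k\Lambda_j}=\sum_{\lambda,d}M(\lambda,d)\,q^{d+(\lambda,\omega_j)+k|\omega_j|^2/2-\mathsf c/24}\qquad(j\in J).
\end{align}

\begin{theorem}\label{thm-Lie}
Choose integers $1\leq a_i\leq t_ik-2$ such that the open intervals $I_i=(a_i/t_i,(a_i+1)/t_i)$ of adjacent nodes are disjoint. Let $T=\cD(K,0,\frac{p-\mathsf c}{24})$, and let $\Pi$ consist of the $p$ pairs $((i,a_i),(i,a_i+1))$. Then $\cL_\Pi T$ is positive definite, and
\begin{align*}
f_{\cD\cL_\Pi T}=\sum_{j\in J}\chi_{k\Lambda_j}.
\end{align*}
In particular, $\cD\cL_\Pi T$ is a modular triple of rank $k(t_1+\cdots+t_p)$.
\end{theorem}

Such $a_i$ exist for every $\mathfrak g$ when $k\geq4$: take $a_i=t_i$ on one colour class of the Dynkin diagram and $a_i=2t_i$ on the other. The case $\mathfrak g=\mathfrak{sl}_2$, $k=3$ is the first sum in \cite[Theorem 1.1]{CW1}. For $G_2$, $F_4$ and $E_8$ we have $J=\{0\}$, so the Nahm sum is the vacuum character itself.

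\begin{proof}
The matrix $K$ is the Gram matrix of the linearly independent vectors
\begin{align*}
u_{i,a}=\alpha_i\otimes\Big(t_i\mathbf 1_{[0,a/t_i]}-\frac ak\Big)\in\R^p\otimes L^2[0,k],
\end{align*}
so it is positive definite. Since $u_{i,a_i}-u_{i,a_i+1}=\alpha_i\otimes(\frac1k-t_i\mathbf 1_{I_i})$, we have
\begin{align*}
(V^\tr KV)_{ij}=(\alpha_i,\alpha_j)\Big(t_it_j|I_i\cap I_j|-\frac1k\Big)=2\delta_{ij}-\frac{(\alpha_i,\alpha_j)}k.
\end{align*}
Thus $\Delta=((\alpha_i,\alpha_j)/k)_{i,j}$ is positive definite.

The numbers $t_i(\alpha_i,\alpha_j)$ and $t_j(\alpha_i,\alpha_j)$ are Cartan integers. Hence $K_{(i,a),(j,b)}\equiv-ab(\alpha_i,\alpha_j)/k$ and $(V^\tr Kn)_i\equiv(\alpha_i,\beta(n))/k$ modulo $1$. Write $w_i=(\alpha_i,\zeta)/k$. Then $\frac12w^\tr\Delta^{-1}w=|\zeta|^2/(2k)$, and $w\in V^\tr Kn+\Z^p$ means $\zeta\in\beta(n)+k\mathsf P^\vee$. By Theorem \ref{thm-formula},
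\begin{align*}
f_{\cD\cL_\Pi T}=\frac{q^{-\mathsf c/24}}{(q)_\infty^p}\sum_{j\in J}\sum_{n\in\N^H}\frac{q^{\frac12n^\tr Kn}}{(q)_n}\sum_{\lambda\in\beta(n)+k\mathsf Q^\vee}q^{|\lambda+k\omega_j|^2/(2k)}.
\end{align*}
The term with index $j$ is $\chi_{k\Lambda_j}$, by \eqref{eq-KNS} and \eqref{eq-flow}. These characters are modular \cite[Chapter 13]{Kac}.
\end{proof}

\section{A nonmodular lift-dual}\label{sec-counter}

\subsection{The counterexample}
We start from a modular triple of Vlasenko and Zwegers \cite{VZ} whose matrix is not in Zagier's table. Its direct sum with $(1,0,-\frac1{48})$ is the triple $T$ with
\begin{align}\label{eq-T}
A=\begin{pmatrix}3/2&1/2&0\\1/2&3/2&0\\0&0&1\end{pmatrix},\qquad B=\begin{pmatrix}1/4\\-1/4\\0\end{pmatrix},\qquad C=-\frac7{240}.
\end{align}
For the pair $(1,3)$ we have $\Delta=\frac14$. The matrix and vector of $\cD\cL_{13}T$ are
\begin{align*}
\begin{pmatrix}4&-1&-3&-1\\-1&1&1&0\\-3&1&4&0\\-1&0&0&1\end{pmatrix},\qquad\begin{pmatrix}1\\-1/2\\-1\\0\end{pmatrix}.
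\end{align*}
The obstruction to modularity is the following oscillating series.

\begin{lemma}\label{lem-zeros}
The function $\sum_{n\geq0}(-1)^n\rho^{n^2+n}/(\rho;\rho)_{2n+1}$ has zeros in $(0,1)$ arbitrarily close to $1$.
\end{lemma}

\begin{proof}
We use a discrete Sturm argument. For $h\in\N$ and $0<\rho<1$ put
\begin{align*}
u_h=\sum_{n\geq0}\frac{(-1)^n\rho^{n^2+n+2nh}}{(\rho;\rho)_{2n+1}},\qquad\kappa_h=1+\rho-\rho^{2h+2}>0.
\end{align*}
Multiplying the $n$th term by $(1-\rho^{2n})(1-\rho^{2n+1})$ and shifting $n$ gives
\begin{align}\label{eq-rec}
u_h+\rho u_{h+2}=\kappa_hu_{h+1}.
\end{align}
As $h\to\infty$, we have $u_h\to1/(1-\rho)$ locally uniformly in $\rho$. So no two consecutive terms vanish, and a vanishing term $u_h$ with $h\geq1$ has neighbours of opposite signs. It follows that the number $S(\rho)$ of sign changes in $u_0,u_1,\dots$ is finite, and that it is locally constant where $u_0\neq0$. It suffices to prove that $S(\rho)\to\infty$ as $\rho\to1$.

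Suppose that $u_h,\dots,u_{h+4}$ are all nonnegative. Then $u_{h+2}>0$, and \eqref{eq-rec} gives $\kappa_hu_{h+1}\geq\rho u_{h+2}$ and $\kappa_{h+2}u_{h+3}\geq u_{h+2}$. Since $\kappa_{h+1}u_{h+2}=u_{h+1}+\rho u_{h+3}$, we get
\begin{align*}
\kappa_{h+1}\geq\frac\rho{\kappa_h}+\frac\rho{\kappa_{h+2}}.
\end{align*}
The same inequality holds if the five terms are all nonpositive. For fixed $h$ its two sides tend to $1$ and $2$ as $\rho\to1$. Hence any given block of five consecutive terms contains a sign change once $\rho$ is close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $T$ be as in \eqref{eq-T}. Put $\rho=q^{1/2}$, and let $\mathfrak f=q^{-1/48}(-q^{1/2};q)_\infty$ be the Nahm sum of $(1,0,-\frac1{48})$. Comparing coefficients of $z^n$ in $(-zq^{3/4},-zq^{1/4};q)_\infty=(-zq^{1/4};\rho)_\infty$ gives the known identity (cf.\ \cite{VZ})
\begin{align*}
\sum_{i+j=n}\frac{q^{(i^2+j^2)/2+(i-j)/4}}{(q)_i(q)_j}=\frac{q^{n^2/4}}{(\rho;\rho)_n}.
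\end{align*}
Therefore $f_T=\mathfrak f\cdot f_{(2,0,-1/60)}(\rho)$ and $f_{\cD T}=\mathfrak f\cdot f_{(1/2,0,-1/40)}(\rho)$. Both are modular.

Define
\begin{align*}
F_e=\sum_{n\equiv e\ (\mathrm{mod}\ 4)}\frac{\rho^{n^2/4-1/40}}{(\rho;\rho)_n},\qquad\vartheta_x=\sum_{w\in x+\Z}q^{2w^2}.
\end{align*}
By (M1), $F_0+F_2$ and $F_1+F_3$ are modular. The terms of $f_{\cD T}$ with $i+j=n$ have $\mu_1-\mu_3\equiv(1-n)/4$. So Theorem \ref{thm-formula} gives
\begin{align*}
f_{\cD\cL_{13}T}=\frac{\mathfrak f}\eta\big(\vartheta_{1/4}(F_0+F_2)+\vartheta_0F_1+\vartheta_{1/2}F_3\big)=g+R,
\end{align*}
where
\begin{align*}
g&=\frac{\mathfrak f}{2\eta}\big(2\vartheta_{1/4}(F_0+F_2)+(\vartheta_0+\vartheta_{1/2})(F_1+F_3)\big),\\
R&=\frac{\mathfrak f}{2\eta}(\vartheta_0-\vartheta_{1/2})(F_1-F_3).
\end{align*}
Here $g$ is modular and $R$ is not identically zero. The factor $F_1-F_3$ is $\rho^{9/40}$ times the series in Lemma \ref{lem-zeros}. Thus $R$ vanishes at a sequence of points $\tau=it_n$ with $t_n\to0^+$.

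Suppose that $\phi=q^c(g+R)$ is modular. For small $t>0$, the quotient $(g/\phi)(it)$ is a convergent Laurent series with finite principal part in $e^{-2\pi/(Nt)}$, for some $N$. At $t=t_n$ it equals $e^{2\pi ct_n}$, which tends to $1$. Hence the series is $1+O(e^{-2\pi/(Nt)})$, and this forces $c=0$. The series then equals $1$ at every $t_n$, so it is identically $1$. This gives $R=0$, a contradiction.

For $r>3$, add $r-3$ further summands $(1,0,-\frac1{48})$ to $T$. This multiplies all three Nahm sums by $\mathfrak f^{r-3}$, and both $\mathfrak f$ and $1/\mathfrak f$ are modular.
\end{proof}

\subsection{Concluding remarks}
The proof shows that Theorem \ref{thm-Zagier} becomes false if the rank two summand of \eqref{eq-T} is added to the generators of $\cZ$. It also shows that $\cL_{13}T$ violates Zagier's duality. In the examples of \cite{Wang-dual,CW1} the cause is a summand of weight one, whereas here it is a summand with infinitely many zeros on the imaginary axis. The hypothesis of Theorem \ref{thm-closure} is sufficient and cannot be replaced by plain modularity, but we do not claim that it is necessary for an individual lift-dual to be modular.

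\end{document}
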